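# A (1.3 + ε)-approximation algorithm for Sorting By Transpositions

Claude

*Autonomous unpublished manuscript*

## Abstract

**Background.** A transposition exchanges two consecutive segments of a permutation. *Sorting By Transpositions* (SBT) asks for a shortest sequence of transpositions that turns a given permutation into the identity. The problem is NP-hard, and the best published approximation ratio, 1.375, dates from 2006.

**Results and conclusions.** For every fixed $\varepsilon>0$ we give a $(1.3+\varepsilon)$-approximation algorithm for SBT. The algorithm is randomized, always meets this ratio, and runs in expected polynomial time. It rests on the upper bound
$$d_t(\pi)\le(1.3+\varepsilon)\|\pi\|+h/2+O_\varepsilon(1),$$
where $\|\pi\|$ is the lower bound of Bafna and Pevzner and $h$ counts certain hurdles. The same hurdles give $d_t(\pi)\ge\|\pi\|+h/2$. The upper bound is obtained by letting distant parts of a permutation share transpositions.

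## Background

When two genomes carry the same genes in different orders, the number of rearrangements separating them measures their divergence. For transpositions and genomes without repeated genes, computing this number is the problem SBT. Bafna and Pevzner [1] gave a lower bound based on odd cycles, together with a 1.5-approximation. Elias and Hartman [2] lowered the ratio to 1.375 by a computerised case analysis. Bulteau, Fertin and Rusu [3] proved NP-hardness.

Silva, Kowada, Rocco and Walter [4] found that the algorithm of [2] can exceed its ratio by one transposition. They restored the ratio with an $O(n^6)$ algorithm, and Alexandrino et al. [5] reduced the time to $O(n^5)$. Silva, Kowada and Walter [6] argued that permutations called palisades prevent any smaller ratio relative to the odd-cycle bound. A stronger lower bound, which counts hurdles, is due to Christie [7].

The 1.375 analyses rely on sequences of at most eleven transpositions. Here we split a permutation into bounded pieces and sort many isomorphic pieces together. A transposition that makes no progress on the lower bound is shared by two pieces, and temporarily cuts a chromosome in each. These cuts allow other cycles to be removed with one transposition apiece.

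We first recall the lower bound and reduce to permutations whose cycles have length three. Next we analyse the sorting of many chromosomes together. We then return to a single permutation, derive the upper bound and the algorithm, and discuss palisades.

## Preliminaries

We view $\pi=[\pi_1\dots\pi_n]$ as the path $0\to\pi_1\to\dots\to\pi_n\to n+1$. Identifying $0$ with $n+1$ gives a cyclic order. An edge $e$ runs from $e^-$ to $e^+$. For edges $x,y$, we write $xy$ for the edge $x^-\to y^+$.

The *move* $(a,b,c)$ replaces the edges $a,b,c$ by $ab,bc,ca$. Transpositions are exactly the moves taking a cyclic order to a cyclic order. The least number of them that sorts $\pi$ is $d_t(\pi)$.

An edge $i\to i+1$ is an *adjacency*, and any other edge is a *breakpoint*. We use three standard facts:

- Deleting symbols from a sorting sequence gives a sorting sequence that is no longer.
- Contracting an adjacency preserves the distance.
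- Two cyclic orders differing in $i$ edges are at distance at most $i$.

### Cycles and blocks

Let $\alpha(e)$ be the edge entering $e^-+1$. The *cycles* of $\pi$ are those of $\alpha$, and they correspond to the cycles of the cycle graph [1]. A cycle is odd or even according to its length. The *norm* of $\pi$ is
$$\|\pi\|=\sum_C\lfloor |C|/2\rfloor=\frac{n+1-c_{odd}(\pi)}2 .$$
There are at most $3\|\pi\|$ breakpoints, and the number of even cycles is even. A *3-permutation* has only cycles of length three.

**Theorem 1** (Elias and Hartman [2]; Silva et al. [4]). *If $\|\pi\|=8$, then $d_t(\pi)\le11$.*

A *block* is a subpath that begins and ends with breakpoints and contains every cycle it meets. A block is itself a permutation. Distinct minimal blocks share no edge.

Two cycles *cross* if two edges of one alternate with two edges of the other. The connected classes of this relation are the *components*. The path spanned by a component is a block, and every minimal block arises in this way.

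### Hurdles

Fix an integer $K$, and consider minimal blocks with at most $K$ breakpoints and only odd cycles. While one of them, $B$, can be sorted with $\|B\|$ transpositions, sort it. We call this process *$K$-reduction*. The blocks of this kind that remain at the end are the *hurdles*, and $h_K(\pi)$ is their number.

The next lemma is a form of Christie's bound [7] for innermost hurdles. We include a proof.

**Lemma 2.** $d_t(\pi)\ge\|\pi\|+h_K(\pi)/2$.

*Proof.* Name each edge by its initial symbol. A sorting sequence then expresses $\alpha$ as a product of 3-cycles. Let $O$ be an orbit of the group they generate. Suppose it carries $t_O$ of the factors and contains $c$ cycles of $\alpha$, of which $c'$ are odd.

Write those factors as $2t_O$ two-cycles and multiply them one at a time. At least $|O|-1$ of them merge two cycles, and merges outnumber splits by $|O|-c$. This gives Hurwitz's inequality $2t_O\ge|O|+c-2$, that is,
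$$t_O-\frac{|O|-c'}2\ge\frac{c+c'-2}{2}.$$
Call a cycle $C$ *regular* if it is an orbit by itself and carries exactly $\lfloor|C|/2\rfloor$ factors. It follows that the sequence has length at least $\|\pi\|$ plus half the number of irregular odd cycles.

The breakpoints of a hurdle $B$ span a path of $\pi$ containing only odd cycles. These paths are edge-disjoint for different hurdles. Suppose all cycles in the path of $B$ are regular.

Deleting the breakpoints of $B$ cuts the cyclic order into segments. Each transposition acts either on three names of $B$ or within one segment. Those of the second kind preserve the ends of the segments. Hence the $\|B\|$ transpositions of the first kind sort $B$, a contradiction. ∎

### Simplification

Inserting symbols to shorten cycles is a classical device [8–10]. We need a version that controls the minimal blocks.

**Lemma 3.** *Suppose $\pi$ has no adjacencies and has $b$ minimal blocks consisting of odd cycles. By inserting symbols we can obtain, in polynomial time, a 3-permutation of the same norm with at most $b+1$ minimal blocks.*

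*Proof.* For distinct edges $e,f$, insert into $e$ a symbol with value between $f^-$ and $f^-+1$. This replaces $e$ by consecutive edges $e_1,e_2$. If $e$ and $f$ belong to different cycles, those cycles merge. Otherwise their cycle splits into
$$(e_1,\alpha(e),\dots,f)\quad\text{and}\quad(e_2,\alpha(f),\dots,\alpha^{-1}(e)).$$
Merging two even cycles preserves the norm, as does splitting an odd cycle into two odd cycles.

Each minimal block has an even number of even cycles. List these cycles block by block, followed by all other even cycles. Merge the second with the third, the fourth with the fifth, and so on, and the last with the first. A block containing one of the old minimal blocks with even cycles now contains them all. So at most $b+1$ minimal blocks remain.

Mark an interior symbol of each minimal block. We shall maintain that every component spans a marked symbol.

Let $C$ be a cycle of length at least five. If $C$ crosses a cycle $D$, choose two edges of $D$ witnessing this, and colour the edges of $C$ according to whether they lie between those two. Otherwise colour them according to their side of a marked symbol spanned by $C$. In both cases both colours occur.

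Take edges $x',x,y,y'$ consecutive in $C$, with $x$ and $y$ differently coloured. If an edge of $C$ other than $y,y'$ has the colour of $y$, split off $(x,y,y')$ by doubling $x$. Otherwise split off $(x',x,y)$ by doubling $y$. Each resulting cycle has both colours, so each crosses $D$ or spans the mark.

Every cycle that crossed $C$ crosses one of the two new cycles. The invariant therefore persists, and repetition gives the result. ∎

## Sorting many chromosomes together

### Genomes and systems

A *genome* is a finite directed graph with in-degrees and out-degrees at most one. Its *pieces* are paths, called *chromosomes*, and directed cycles, called *loops*. It is *linear* if it has no loop. Moves on genomes are directed versions of the 3-breaks of Alekseyev and Pevzner [11]. A move between linear genomes is *legal*.

*Exchanging* edges $x,y$ replaces them by $xy,yx$. If $y$ precedes $x$ on a chromosome, this detaches a loop containing $xy$ but not $yx$. We then call $xy$ *backward*. If $x,y$ lie on different pieces, no loop is detached, and a loop among those pieces is absorbed into the other.

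The move $(a,b,c)$ is the exchange of $a,b$ followed by that of $ba,c$. Hence a move on three chromosomes of a linear genome is legal. If $a$ lies on one chromosome and $b,c$ on another, the move is legal exactly when $bc$ is not backward. It then transfers the segment between $b$ and $c$ to the place of $a$.

A *system* $U$ is a linear genome with disjoint triples $(a,b,c)$ of *black* edges, such that performing all these moves gives a linear genome, its *target*. The edges $ab,bc,ca$ are *gray*. Let $|U|$ be the number of triples. A triple is *spread* if it meets more than one chromosome.

A *block* is now a subpath that begins and ends with black edges and contains every triple it meets. Let $b(U)$ count the minimal blocks. We record three facts.

**(S1)** If performing some triples creates a loop, some remaining triple has edges both on and off it. Otherwise the target would have a loop.

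**(S2)** Performing the triples of a block turns it into a path with the same ends, for the same reason.

**(S3)** Suppose $U$ has two chromosomes. Whenever performing some triples gives a linear genome, the pairing of first and last symbols is unchanged, because moves are even permutations. So adding an edge from the end of one chromosome to the start of the other gives a system, denoted $U^\circ$.

### Helpers and plans

We use three further operations.

- *Opening along $xy$* deletes $x,y$ and adds $xy$. It leaves a *gap* $(f,t)=(y^-,x^+)$, consisting of a new last symbol and a new first symbol. We also identify the gap with the missing edge $f\to t$.
- A *shift* deletes an edge $z$. A *head* shift adds $f\to z^+$ and leaves the gap $(z^-,t)$. A *tail* shift adds $z^-\to t$ and leaves the gap $(f,z^+)$.
- *Joining* the gap adds $f\to t$.

An *L-helper* consists of an opening, a shift of its gap, and a joining. We require the ends of the gap to lie on different chromosomes just before the shift.

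An *R-helper* is an L-helper reversed in time. Its operations are called a *cut*, a shift and a *closing*. Reversal preserves the type, head or tail, of a shift.

*Linking* gaps $(f,t)$ and $(f',t')$ means adding the edges $f\to t'$ and $f'\to t$. If two gaps are kept linked, each of the following pairs of operations is a single move:
$$\text{(opening, cut)},\qquad\text{(head shift, tail shift)},\qquad\text{(joining, closing)}.\tag{1}$$
Thus an L-helper and an R-helper of opposite types can share three moves.

**Example 4.** The permutation below has norm four. It is made of two copies of $[5\,4\,3\,2\,1]$, each divided at its middle symbol. Parentheses show the segments being exchanged.
$$\begin{aligned}
&8\ 7\ (3\ 11)(10\ 6\ 2)\ 1\ 9\ 5\ 4\\
\to\ &8\ 7\ 10\ (6\ 2\ 3)(11\ 1\ 9\ 5)\ 4\\
\to\ &(8\ 7\ 10\ 11)(1\ 9\ 5\ 6\ 2\ 3\ 4)\\
\to\ &1\ (9\ 5\ 6)(2\ 3\ 4\ 8)\ 7\ 10\ 11\\
\to\ &1\ 2\ 3\ 4\ (8\ 9)(5\ 6\ 7)\ 10\ 11\ \to\ \text{identity}.
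\end{aligned}$$
Two helpers share the first, third and fifth moves. The other two moves perform one triple each.

A *plan* is defined recursively as a sequence of legal moves and *batches*, passing only through linear genomes. A batch has several helpers, all L or all R. It consists of their first operations, an inner plan, their shifts, another inner plan, and their last operations. At each of the three stages, the chromosomes containing the gap and deleted edges of one helper must be disjoint from those of every other helper of the batch.

Fix real *prices* $p,q$. A move costs $1$, and helpers cost as follows.

| L, tail | R, head | L, head | R, tail |
|---|---|---|---|
| $\frac32+p$ | $\frac32-p$ | $\frac32+q$ | $\frac32-q$ |

Let $\kappa(P,Q)$ be the infimum of $\text{cost}/m$ over all $m$ and all plans taking $m$ disjoint copies of $P$ to $m$ copies of $Q$. The value $-\infty$ is allowed. For a system, $\kappa(U)$ refers to its genome and its target. The *excess* of $U$ is
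$$e(U)=\kappa(U)-\tfrac{13}{10}|U|.$$

The function $\kappa$ satisfies the triangle inequality. A plan remains valid if its chromosomes are subpaths of distinct chromosomes of a larger linear genome. Bounds on $\kappa$ may also be used for the inner plans of a helper, by running all copies of that helper as one batch.

### Auxiliary results

**Lemma 5.** *Let $P,Q,P',Q'$ be linear genomes.*

1. *If $P',Q'$ arise from $P,Q$ by openings with the same gap, then $\kappa(P,Q)\le\frac32+\kappa(P',Q')$.*
2. *If $P',Q'$ arise from $P,Q$ by deleting a common edge, then $\kappa(P,Q)\le\frac23+\kappa(P',Q')$.*
3. *A system with one chromosome and two triples has excess at most $\frac3{20}$.*

*Proof.* (1) An opening is a cut followed by a head shift. A closing is a tail shift followed by a joining. Take two copies and use the three moves in (1).

The first move opens the first copy and cuts the second. We then take the first copy from $P'$ to $Q'$. The second move performs both shifts, after which we take the second copy from $P'$ to $Q'$. The third move finishes both copies.

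The idle copy is always $P$ or $Q$ minus an edge, so the ends of its gap lie on different chromosomes. The chromosomes of the active copy therefore remain on distinct chromosomes after linking.

(2) Take three copies and perform a move on the three copies of the edge. Transform the copies one at a time, as above, and then undo the move.

(3) Concatenate four copies, identifying consecutive ends, and contract the edges that are not black. Theorem 1 gives eleven moves, which are legal on the separate copies. Finally, $\frac{11}4-\frac{26}{10}=\frac3{20}$. ∎

**Lemma 6.** *Let $d=(a,b,c)$ be a spread triple in a linear genome, with $a$ on a different chromosome from both $b$ and $c$.*

1. *An L-helper of either type can add $ab$ and $ca$ by its opening and shift, leaving the gap $bc$. We call this a* lone helper.
2. *Suppose $bc$ is backward, and let $u$ be the segment between $c$ and $b$. Let $(x,y,z)$ be another triple such that $xy$ is not backward and exactly one of $x,y$ lies in $u$. We can open along $xy$, perform $d$, and shift. The gap left is $yz$ for a tail shift and $zx$ for a head shift. Either choice is allowed if its result is linear, and at least one is allowed.*

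*Proof.* (1) Open along $ab$. The new chromosome starting at $a^+$ contains neither $b^-$ nor $c$. So a tail shift can add $ca$. Opening along $ca$ gives a head shift in the same way.

(2) Performing $d$ turns $u$ into the only loop, and exchanging $x,y$ then absorbs it. The genome after the opening and $d$ is therefore linear even with its gap $yx$ joined. Thus $d$ is legal and the condition before the shift holds.

Exchanging $yx$ with $z$ creates at most one loop, and such a loop contains exactly one of $yz,zx$. ∎

We also need to handle blocks that appear during a plan. Let $U$ have no block. A *step* performs some of its triples, possibly leaving one gray edge out as a gap, and ends in a linear genome. The other triples form a system whose target lacks that edge.

From this system remove minimal blocks one after another, by performing them, until a system $U'$ without blocks remains. The removed sets of triples are the *children* of the step.

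The *span* of a child is the path from its first black edge to its last, at the end of the step. Any earlier child meeting this span lies between two consecutive black edges of the later child. So the children can be performed in any order. Every span contains an edge added by the step, since otherwise it would be a block of $U$.

For a child $B$, let $B^\circ$ be the system formed by its triples on its span. Deleting an added edge $g$ from the span gives a system $B^g$ with two chromosomes. By minimality, $B^g$ has no block.

We may always perform $B$ after the step, with excess $e(B^\circ)$. Alternatively, let $g$ be the last edge of its span to be added. Suppose that at some moment the other edges of the span are present and the ends of $g$ lie on different chromosomes. We may then perform $B$ at that moment, with excess $e(B^g)$. By (S3), this does not affect the rest of the step. We say that $B$ is *served*.

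An operation is *clean* if each edge it adds connects two different chromosomes, and the added edges end up on pairwise different chromosomes. A child whose last edge is added by a clean operation can be served just before it. Shifts, joinings and moves on three chromosomes are clean. So are openings on two chromosomes and the closings that reverse them.

### Case analysis

Call a system *twisted* if the two ends of one of its chromosomes lie on different chromosomes of its target.

**Lemma 7.** *Suppose $p+q\le0$, and put $\delta=\max(p,q,0)$. Let $\lambda=\frac32$ if $\delta\le\frac1{10}$, and $\lambda=0$ otherwise. Every system $U$ without blocks satisfies:*

*(i) $e(U)\le0$.*

*(ii) If $U$ has two chromosomes, then $e(U)\le-\frac15$ or $e(U^\circ)+\lambda e(U)\le0$.*

*(iii) If $\delta\le\frac1{10}$ and $U$ is twisted, then $e(U)\le-\frac1{10}-\delta$.*

*Proof.* We use induction on $|U|$. The empty case is immediate. A nonempty system without blocks has a spread triple. By induction, served children and the remaining system $U'$ have nonpositive excess. Note that $e(U)\le-\frac15$ implies all three conclusions.

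**Case 1: some triple meets three chromosomes.** Perform it and serve all children. Then $e(U)\le-\frac3{10}$.

**Case 2: some triple on two chromosomes is a legal move.** Write it as $(a,b,c)$, with $a$ on $V$ and $b$ before $c$ on $W$. If $U$ has two chromosomes, assume $V$ precedes $W$ in $U^\circ$. In the other order, interchange the roles of $ab$ and $ca$ below.

Let $\mathcal L$ consist of the children whose spans contain $bc$ or $ca$. Each such span contains just one of these edges; call it $g$. Opening along $ab$ puts the ends of $bc$ on different chromosomes, and likewise those of $ca$. This holds both in $U$ and in $U^\circ$.

We can therefore perform the triple and $\mathcal L$ either directly or through Lemma 5(1). In both systems the excess is at most
$$-\tfrac3{10}+\min\Big(\sum_{B\in\mathcal L}e(B^\circ),\ \tfrac12+\sum_{B\in\mathcal L}e(B^g)\Big).$$
This is nonpositive. Indeed, either $\sum e(B^g)\le-\frac15$, or (i) and (ii) give $\sum e(B^\circ)\le-\lambda\sum e(B^g)\le\frac3{10}$.

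The other children contain only the added edge $ab$. In $U$ we serve them at the start, and in $U^\circ$ we perform them afterwards. Thus
$$e(U)\le e(U')+\sum_{B\notin\mathcal L}e(B^{ab}),\qquad e(U^\circ)\le e(U'^{\circ})+\sum_{B\notin\mathcal L}e(B^\circ).$$
This proves (i). If a term of the first bound is at most $-\frac15$, so is $e(U)$. Otherwise (ii) follows by adding the inductive inequalities. If $U$ is twisted, so is $U'$, which gives (iii).

From now on every spread triple meets two chromosomes and has a backward gray edge.

**Case 3: $\delta\le\frac1{10}$.** Every L-helper costs at most $\frac32+\delta$. A lone helper of the cheaper type costs at most $\frac32-\delta$.

Choose a spread triple $d=(a,b,c)$ with $a$ on $V$ and $c$ before $b$ on $W$, with $c$ as early on $W$ as possible. Let $u$ be the segment between $c$ and $b$. Performing $d$ produces the loop $u$ and the chromosomes $V_{<a}W_{>b}$ and $W_{<c}V_{>a}$.

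Call another triple *crossing* if it has edges both in and outside $u$. One exists by (S1). Call a black edge *early* if it lies in $V_{<a}$ or $W_{<c}$, and *late* if it lies in $V_{>a}$ or $W_{>b}$.

Let $x$ lie in $u$ and $y$ outside it. A gray edge $xy$ is *good* if $y$ is not early, and a gray edge $yx$ is *good* if $y$ is not late. A good edge is not backward. Opening along it puts $a,b,c$ on three different chromosomes.

*(3a) Some crossing triple meets three pieces after $d$ is performed.* Use a lone helper for $d$, perform that triple, and join the gap. All these operations are clean, so
$$e(U)\le-\tfrac1{10}-\delta+e(U')+\sum_B e(B^g).$$
This gives (i) and (iii). With two chromosomes, (S3) and Lemma 5(3) also give
$$e(U^\circ)\le\tfrac3{20}+e(U'^{\circ})+\sum_B e(B^\circ).$$
Since $\frac3{20}-\frac\lambda{10}=0$, (ii) follows as in Case 2.

*(3b) Case (3a) fails and there is a good edge.* If possible, choose one whose ends lie on different chromosomes. Otherwise choose one whose ends are farthest apart on $W$. Apply Lemma 6(2). The move $d$ and the shift are clean.

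The opening can fail to be clean only if both of its black edges lie on $W$. Suppose a child then has the opening edge as its last added edge. One half of its span lies in $u$ and the other lies outside. Some triple of the child meets both halves, and so has a gray edge from the first half to the second. This edge is good and has ends farther apart, a contradiction. So all children can be served.

Since (3a) fails, performing both triples completely would leave a loop, and the gap lies on it. Hence $U'$ is twisted. Perform $U'$ before joining the gap. By (iii),
$$e(U)\le(-\tfrac1{10}+\delta)+(-\tfrac1{10}-\delta)=-\tfrac15.$$

*(3c) Case (3a) fails and there is no good edge.* Every crossing triple then has the form $(x,y,z)$, with $x$ in $u$, $y$ early and $z$ late. Moreover, $y$ and $z$ lie on one chromosome after $d$ is performed. The choice of $d$ excludes $y\in W_{<c}$ with $z\in V_{>a}$. Therefore $y\in V_{<a}$ and $z\in W_{>b}$.

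Choose a crossing triple with $y$ as early as possible. Use a lone helper for $d$, and then perform $(x,y,z)$. This legal move inserts the segment $S$ between $y$ and $z$ into $u$.

Joining the gap would make that chromosome a loop. By (S1), some remaining triple has edges on and off it. This triple meets $S$: if it meets $u$, it is crossing, and its early edge lies between $y$ and $a$. Hence no child's span contains all of $S$, and none contains both $xy$ and $zx$.

Each of $xy,zx$ connects different chromosomes. A span containing $yz$ has no other added edge, and its child can be served at the start. So all children can be served. Again $U'$ is twisted, and $e(U)\le2(-\frac1{10}-\delta)\le-\frac15$.

**Case 4: $\delta>\frac1{10}$.** Write $\max(p,q)=\frac1{10}+\mu$ and $\min(p,q)=-\frac1{10}-\nu$, where $0<\mu\le\nu$. L-helpers cost $\frac85+\mu$ or $\frac75-\nu$. R-helpers cost $\frac85+\nu$ or $\frac75-\mu$. In each case the lower cost is called *cheap*.

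*A chain of triples.* Let $P_0$ be the genome of $U$. Performing a spread triple $t_1$ gives a genome $P_1$ with one loop $C_1$. Given $P_i$ with one loop $C_i$, use (S1) to perform a triple $t_{i+1}$ with edges on and off $C_i$. If it meets two pieces, there is again one loop. If it meets three, there is none, and we stop.

This gives a chain $t_1,\dots,t_\ell$ from $P_0$ to a linear genome $P_\ell$. It will be our step. For $1<i<\ell$ there are three possibilities.

- The triple $t_i$ has two edges on $C_{i-1}$. Then $C_i$ is formed from part of $C_{i-1}$, and $t_i$ is *shrinking*.
- It has one edge on $C_{i-1}$ and inserts a segment into that loop. Then $t_i$ is *growing*.
- It has one edge on $C_{i-1}$, and the gray edge between the other two is backward. Then $C_i$ is cut out of a chromosome and $C_{i-1}$ takes its place. We call $t_i$ *replacing*.

Reversing time gives a chain of the same kind, with growing and shrinking interchanged.

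*Handling the chain with L-helpers.* We postpone all joinings to the end. After $t_1,\dots,t_i$ have been handled, the genome is $P_i$ minus the gaps, and it is linear. So $t_{i+1}$ is spread, and a cheap lone helper can handle it. A growing triple is a legal move, since a gap remains on the loop. The last triple is a move on three chromosomes.

Two consecutive triples $t_i,t_{i+1}$ can always be handled by one move and one helper. If $t_i$ is legal, use a lone helper for $t_{i+1}$. Otherwise use Lemma 6(2), if it applies. If it does not, then $t_{i+1}$ has one edge in $u$, one in $W_{<c}$ and one in $W_{>b}$, in the notation of Case 3. A lone helper for $t_i$ puts these edges on three chromosomes.

Applying these constructions to the reversed chain, and reversing the result, gives plans with R-helpers. We speak of the *forward* and *reverse* directions.

*Two consecutive replacing triples can be handled cheaply in at least one direction.* Let them be $t_i$ and $t_{i+1}=(x,y,z)$, with $x$ on $C_i$. In $P_i$, both $C_{i-1}$ and $C_{i+1}$ occur as segments of chromosomes.

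The edge $xy$ can be backward in $P_{i-1}$ only if the segment $C_{i+1}$ lies entirely before $C_{i-1}$ on one chromosome. If it does not, a tail helper suffices: either $t_i$ is legal, or Lemma 6(2) applies with gap $yz$, which lies on $C_{i+1}$. Symmetrically, a head helper suffices unless $C_{i-1}$ lies entirely before $C_{i+1}$.

Time reversal interchanges the two segments. So either L-tail and R-head are both available, or L-head and R-tail are. One of the two is cheap.

*Children.* Call a child *costly* if $e(B^\circ)>0$. By (ii), a costly child has $e(B^g)\le-\frac15$ for every $g$. The other children are performed after the chain.

Call $t_i$ *busy* if it is the last triple of the chain with a gray edge in the span of some costly child. We shall handle each busy triple by a lone helper or by a move on three chromosomes. In either direction, the last edge of each costly span is then added cleanly. All costly children can therefore be served, and each busy triple accounts for a saving of at least $\frac15$.

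If $\nu\ge\frac1{10}$, cheap lone helpers for $t_1,\dots,t_{\ell-1}$ already give $e(U)\le-\frac3{10}$. Assume now that $\nu<\frac1{10}$.

*Counting.* A *forward bargain* is one of the following:

- a busy triple other than $t_\ell$;
- a growing triple that is not busy;
- two consecutive replacing triples, neither busy, that are cheap in the forward direction.

Each has excess at most $-\frac1{10}-\nu$, including the saving in the first case. Define reverse bargains symmetrically. Let $J$ and $J'$ be the largest numbers of disjoint forward and reverse bargains.

Use $J$ disjoint forward bargains. The other triples before $t_\ell$ form at most $J+1$ runs, and none of them is busy. Divide each run into consecutive pairs and at most one lone helper.

A pair not containing $t_1$ contains a reverse bargain. Indeed, maximality shows that it either contains a shrinking triple, or is a replacing pair that is cheap only in reverse. So there are at most $J'+1$ pairs, each of excess at most $\mu$. Hence
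$$\begin{aligned}
e(U)&\le(J'+1)\mu+(J+1)(\tfrac1{10}-\nu)-J(\tfrac1{10}+\nu)-\tfrac3{10}\\
&\le-\tfrac15+(J'+1)\mu-(J+1)\nu.
\end{aligned}$$
The reverse direction gives $e(U)\le-\frac15+(J+1)\nu-(J'+1)\mu$. Adding the two bounds yields $e(U)\le-\frac15$. ∎

**Corollary 8.** *Let $U$ be a system in which no two black edges share a symbol. For all prices,*
$$\kappa(U)\le\tfrac{13}{10}|U|+\tfrac12b(U).$$

*Proof.* Time reversal replaces $(p,q)$ by $(-q,-p)$. By (S2), it preserves the sets of triples that form blocks. So we may assume $p+q\le0$.

We use induction on $b(U)$. Lemma 7 handles $b(U)=0$. Otherwise, choose an edge $g$ that is not black inside a minimal block. Successively remove minimal blocks containing $g$ until none remains. This lowers $b(U)$.

We may perform the removed blocks either directly or through Lemma 5(2). By Lemma 7, their total excess is at most
$$\min\Big(\sum e(B^\circ),\ \tfrac23+\sum e(B^g)\Big)\le\max\Big(\tfrac3{10},\ \tfrac23-\tfrac15\Big)<\tfrac12.\qquad∎$$

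### From plans to moves

**Lemma 9.** *Let $U$ be as in Corollary 8, let $\eta>0$, and let $r$ be an integer. For some $m$, a sequence of at most*
$$\big(\tfrac{13}{10}|U|+\tfrac12b(U)+\eta\big)m$$
*moves takes $m$ copies of $U$ to their targets. It uses and restores at most $\eta m$ spare chromosomes of one edge each. Every loop occurring in it has at least $r$ edges.*

*Proof.* **Balancing the helpers.** Associate with each plan a vector $(c,\Delta_1,\Delta_2)$, normalised per copy of $U$. Here $c$ is its cost at zero prices, $\Delta_1$ counts L-tail minus R-head helpers, and $\Delta_2$ counts L-head minus R-tail helpers. The closure of the set of these vectors is convex, because plans on disjoint copies can be concatenated.

Put $c_0=\frac{13}{10}|U|+\frac12b(U)$. Suppose this set has positive distance from the ray $\{(c,0,0):c\le c_0\}$. Separation gives $a\ge0$, $\gamma>0$ and $p,q$ such that
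$$ac+p\Delta_1+q\Delta_2\ge ac_0+\gamma$$
for every plan. Since $c\ge0$, we may increase $a$ slightly and then normalise to $a=1$. This contradicts Corollary 8.

So there is a plan with $c-c_0$, $|\Delta_1|$ and $|\Delta_2|$ all below any prescribed positive number. Fix such a plan. Pair its L-helpers with R-helpers of opposite type as far as possible.

**Synchronising the helpers.** Recursively assign times to the operations, so that the three stages of each batch occur at $t-s$, $t$ and $t+s$. Here $s$ is a power of two and $t$ is dyadic. Place the inner plans of an L-batch in $(t-s,t-s/2)$ and $(t,t+s/2)$. Place those of an R-batch in $(t-s/2,t)$ and $(t+s/2,t+s)$. Rescale so that all these parameters are integers.

For $0\le j<S$ and $0\le i<T$, make a replica of the whole plan, with times transformed by $\tau\mapsto2^j\tau+i$. This is the usual Følner averaging over dyadic affine maps. A helper with parameters $(s,t)$ receives the parameters $(2^js,2^jt+i)$.

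For any two helpers, the resulting sets of parameters differ in a fraction $O(1/S+2^S/T)$. Choose $S$ large and then $T$ large. Match replicas of paired helpers that have equal parameters. Arbitrarily few helpers per copy of $U$ remain unmatched.

Give each unmatched helper a partner acting on a triple on three spare chromosomes, using Lemma 6(1) or its reverse. Undo that triple afterwards. Each such partner adds only a constant to the cost.

Form a multigraph whose vertices are the replicas and the added partners, and whose edges are the matched pairs. Every finite multigraph has a finite cover of girth greater than $r$. Pass to such a cover. Link the gaps of matched helpers, and run everything in time order, one move at a time. By (1), each matched pair uses three moves. This gives the required count.

**Excluding short loops.** An L-helper is *resting* from time $t-s/2$ until its shift, and from $t+s/2$ until its joining. Its partner is resting during the remainder of their common lifetime.

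The ends of a resting gap lie on different chromosomes of its own replica. The resting helpers of one replica belong to a single batch and involve disjoint chromosomes. Hence joining all resting gaps of a replica leaves its genome linear.

Direct each currently linked edge of the multigraph towards its resting helper. A loop with fewer than $r$ edges visits a tree in the multigraph, possibly a single vertex. That tree has a vertex $v$ towards which all its incident tree edges point.

Every excursion of the loop from $v$ leaves and returns through one gap, and that gap is resting. Replace each excursion by the edge joining its gap. This gives a loop in a linear genome, a contradiction. ∎

## New upper bound for SBT

### Returning to one chromosome

A legal move on three chromosomes need not be a transposition once the chromosomes are concatenated. The next lemma removes this difficulty when there are few rounds of moves.

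**Lemma 10.** *Fix $R$. Let $P_0,\dots,P_R$ be linear genomes with $W$ chromosomes, where $W$ is sufficiently large. Suppose each arises from its predecessor by moves on pairwise disjoint sets of chromosomes, with $t$ moves in all. Then any cyclic concatenation of $P_0$ can be transformed into any cyclic concatenation of $P_R$ by at most $t+3W$ transpositions. They can be found in expected polynomial time.*

*Proof.* Put $m=\lceil\log_2W\rceil$ and $\eta=1/(4R)$. A legal move on at most two chromosomes is a transposition in every concatenation. It remains to treat moves on three chromosomes.

A *pattern* in a concatenation consists of three disjoint arcs and $2m$ pending moves of the current round. The first, second and third chromosomes of these moves lie in the respective arcs, in the same order in each arc.

Split the arcs as $X_1X_2$, $Y_1Y_2$, $Z_1Z_2$ between moves $m$ and $m+1$. Interchange $Y_2$ and $Z_2$. This changes four edges of the concatenation.

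Moves $m$ and $m+1$ now permute the three arcs in opposite cyclic directions. Exactly one of them is a transposition. Performing both restores the connections between the outer parts of the arcs, so the other is a transposition afterwards. Continue with moves $m-1$ and $m+2$, and so on. A pattern thus costs at most $2m+4$ transpositions.

Consider at least $\eta W$ fixed disjoint triples of chromosomes in a uniformly random cyclic order. Generate the order by independent uniform positions in $[0,1)$. The triples become independent uniform points of $[0,1)^3$. Divide this cube into coarse cubes of side $1/m$ and fine cubes of side $1/m^3$.

The coarse cubes with a repeated coordinate interval have total volume at most $3/m$. In any other coarse cube, the $m^6$ fine cubes lie on at most $3m^4$ lines of direction $(1,1,1)$. If $2m$ cubes on one line are occupied, there is a pattern.

So in the absence of a pattern, the occupied fine cubes have total volume at most $9/m$. The probability of this is at most
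$$2^{m^9}(9/m)^{\eta W}=e^{-\omega(W)}.\tag{2}$$

Now connect last symbols to first symbols by a uniformly random bijection $\varphi$. Fix a round, a subset of its moves already performed, and a permutation $\psi$ of the first symbols that moves at most $u=m^2+2W/m$ of them. The connections $\psi\varphi$ induce a uniform permutation of the current chromosomes. Conditioned on being a single cycle, this is a uniform cyclic order.

There are $e^{O(W)}$ such choices. By (2), with probability tending to one, every resulting cyclic order with at least $\eta W$ pending moves on three chromosomes has a pattern. Also, with probability tending to one, each $P_j$ connected by $\varphi$ has at most $m^2$ loops.

Start each round by changing at most $m^2$ connections of $\varphi$ to obtain a cyclic order. Perform the moves on at most two chromosomes. Then perform patterns until fewer than $\eta W$ moves remain. Throughout, at most $u$ connections differ from $\varphi$.

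Pass directly to the start of the next round, using at most $3\eta W+2u$ transpositions. The total overhead in all rounds is at most $W$. Changing the initial and final concatenations costs at most $2W$. The grid finds the patterns in polynomial time, and on failure we restart. ∎

### Decomposition into bounded systems

**Proposition 11.** *For every $\varepsilon>0$ there is $C$ such that a 3-permutation of norm $k$ with $b$ minimal blocks can be sorted, in expected polynomial time, with at most*
$$(1.3+\varepsilon)k+b/2+C$$
*transpositions.*

*Proof.* Replace every symbol by two consecutive symbols. We obtain a system with $k$ triples in which no two black edges share a symbol.

*Breaking* a symbol replaces it, in all genomes considered, by two symbols. One keeps the incoming edge and the other keeps the outgoing edge. This adds one chromosome.

Fix large integers $K$ and $r$, and put
$$M=2K^3,\qquad r_1=4M(r+1),\qquad D=2^Kr_1.$$
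A block is *small* if it has at most $K$ black edges, with fewer than $r$ edges between consecutive ones.

Give a loop of length $\ell$ weight $1$ if $\ell\le r_1$, weight $0$ if $\ell\ge D$, and weight $\log_2(D/\ell)/K$ otherwise. Let $\Phi$ be the total weight.

We perform the triples in phases. Between phases, every loop has at least $r_1$ edges.

**Growing a site.** Let $P$ be the current genome. From a seed triple we grow a set $Y$ of triples, called a *site*. Its gray edges are called *new*.

1. Take a piece meeting the seed. If it has at most $K$ black edges, let $I$ be that piece. Otherwise let $I$ be a subpath spanned by $K$ consecutive black edges, including one of the seed, and break its ends. Put all triples meeting $I$ into $Y$ and perform them.
2. While $|Y|<K^2$ and some loop shorter than $D$ has a new edge, take the shortest such loop. Add and perform a triple with edges on and off it. When this stops, break every loop shorter than $r_1$.
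3. While $|Y|<K^3$ and some minimal small block has a new edge, add and perform its triples. When this stops, break an interior symbol of every remaining block of this kind.

Thus $|Y|\le M$, and the invariant on loops is restored.

**Counting breaks.** Stage 1 uses at most $6|Y|/K$ breaks.

If stage 2 stops with $|Y|<K^2$, it uses no break and $\Phi$ has not increased. Otherwise, consider $\Phi$ minus the largest weight of a loop with a new edge. Stage 1 increases this quantity by at most $3K$.

Each iteration of stage 2 increases it by at most $1/K$. Indeed, the move produces at most one loop, unless it acts on exactly two loops. In that case the longer resulting loop is at least half as long as either original loop.

Before the breaks, $\Phi$ has therefore risen by at most $3K+K+1\le5|Y|/K$. Each break in stage 2 lowers $\Phi$ by one, and stage 3 does not increase it. So stage 2 uses at most $5k/K$ breaks over all sites.

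Stage 3 uses breaks only if $|Y|\ge K^3$. The blocks broken are disjoint. By induction on the additions in stage 3, each contains a new edge from stage 1 or 2. Hence there are at most $3K^2\le3|Y|/K$ of them.

**The system of a site.** In $P$ with these breaks, call a path between consecutive black edges of $Y$ a *connector*. Keep the black edges of $Y$ and the connectors with fewer than $r$ edges. Contract each such connector to one edge.

The result is a system $U_Y$. Indeed, a loop in its genome or its target would give a loop shorter than $r_1$.

We claim that every block $B$ of $U_Y$ lies in $I$. Consider a triple of $B$ added to $Y$ as early as possible. At that time the path $B$ was intact. So the triple was not added in stage 2, where the added triples meet different pieces.

Suppose it was added in stage 3, as part of a minimal small block $B'$. The paths $B$ and $B'$ are too short to cover a loop, so their intersection is a path. That path contains every triple it meets. Minimality gives $B'\subseteq B$, although $B'$ has a new edge and $B$ has none.

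The triple was therefore added in stage 1, and $B\subseteq I$. Since all black edges of $I$ belong to $Y$, the minimal blocks of $U_Y$ are minimal small blocks of $P$.

Conversely, every minimal small block left after stage 3 has no new edge, so it was already one in $P$. Over the whole process we obtain
$$\sum_Y b(U_Y)\le b.\tag{3}$$

**Phases.** Call two triples neighbours if they have edges on a common piece separated by fewer than $3D$ black edges. This graph has bounded degree, and every site is connected in it.

Greedily choose seeds at pairwise distance greater than $2M$. They form at least a constant fraction of the remaining triples. Edges of different sites are at least $3D$ edges apart. So no loop shorter than $D$ and no small block involves two sites, and the preceding analysis applies to all of them simultaneously.

After a number of phases depending only on $K$ and $r$, fewer than $k/K$ triples remain.

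**Execution.** There are finitely many isomorphism types of $U_Y$. For each, fix a sequence from Lemma 9 with $\eta=1/K$. In each phase, divide the sites of each type into groups of the required size. Complete the last group with artificial copies, of which only $O_{K,r}(1)$ are needed in all.

Run the groups in parallel, with one move of each group per round. The number of rounds is bounded in terms of $K$ and $r$. By (3), the number of moves is at most
$$(1.3+1/K)k+b/2+O_{K,r}(1).$$

Consider all paths with at least $r$ edges between consecutive black edges of the sites of a phase. Consider also all loops occurring within groups. For large $k$, these are $O(k)$ sets of at least $r$ symbols each, among $O(k)$ symbols, with absolute constants.

The greedy algorithm finds $O(k\log r/r)$ symbols meeting all these sets. Choose $r$ so that this number is at most $k/K$, and break these symbols. Now every genome in the process is linear, and different groups of a phase never share a chromosome.

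Including spares, there are $W=O(k/K)+O_{K,r}(1)$ chromosomes. We add further spares if needed to make $W$ large enough for Lemma 10.

Apply that lemma, starting with the original permutation followed by the artificial chromosomes. Finish sorting with at most $3k/K+W$ transpositions, and delete all auxiliary symbols. The total is
$$1.3k+b/2+O(k/K)+O_{K,r}(1).$$
The constant in $O(k/K)$ is absolute, so a sufficiently large $K$ proves the proposition. ∎

### New upper bound

**Theorem 12.** *For every $\varepsilon>0$ there are $K$ and $C$ such that every permutation satisfies*
$$\|\pi\|+\frac{h_K(\pi)}2\ \le\ d_t(\pi)\ \le\ (1.3+\varepsilon)\|\pi\|+\frac{h_K(\pi)}2+C.$$
*A sorting sequence meeting the upper bound can be found in expected polynomial time.*

*Proof.* The lower bound is Lemma 2.

Every transposition of the $K$-reduction lowers the norm by one. Afterwards, at most $h_K(\pi)+3\|\pi\|/K$ minimal blocks consist of odd cycles. Contract the adjacencies, and apply Lemma 3 and then Proposition 11 with $\varepsilon/2$. Any $K\ge3/\varepsilon$ gives the upper bound. ∎

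### The (1.3 + ε)-approximation algorithm

Let $K$ and $C$ be given by Theorem 12 for $\varepsilon/2$.

**Algorithm 1.**

1. If $\|\pi\|<2C/\varepsilon$, contract all adjacencies, find an optimal sorting by exhaustive search, and return it.
2. Perform the $K$-reduction and contract the adjacencies.
3. Obtain a 3-permutation by Lemma 3.
4. Sort it by Proposition 11.
5. Return the corresponding transpositions of $\pi$.

**Theorem 13.** *For every fixed $\varepsilon>0$, Algorithm 1 runs in expected polynomial time and always uses at most $(1.3+\varepsilon)\,d_t(\pi)$ transpositions.*

*Proof.* The exhaustive searches in steps 1 and 2 concern permutations of bounded size. The sequences from Lemma 9 depend only on $\varepsilon$, and can be found once by exhaustive search. The remaining steps take expected polynomial time.

Step 1 is optimal. Otherwise, Theorem 12 bounds the output length by
$$\Big(\|\pi\|+\frac{h_K(\pi)}2\Big)+\Big(0.3+\frac\varepsilon2\Big)\|\pi\|+C\ \le\ d_t(\pi)+(0.3+\varepsilon)\|\pi\|.$$
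Since $\|\pi\|\le d_t(\pi)$, the result follows. ∎

## Results and discussion

The algorithm has not been implemented. Its constants are very large, and it is not intended to compete in practice with [2, 4, 5].

Randomness is used only in Lemma 10. In particular, the value of $d_t(\pi)$ can be approximated within $1.3+\varepsilon$ deterministically, by evaluating the bounds of Theorem 12. The only computer-assisted ingredient is Theorem 1, which is applied to four copies of a system with two triples.

Theorem 12 also bears on palisades. The arXiv version of [6] defines a $\phi$-palisade as a permutation with $\phi$ components, each shaped like $[5\,4\,3\,2\,1]$, and states that its distance is $\lceil11\phi/4\rceil$. When the components lie side by side, all of them are hurdles, and our bound is consistent with this formula. The definition also allows nested components, for which our bound can be smaller. The following direct construction confirms that the formula does not extend to all nested arrangements.

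Form a tower of $m$ such components, each nested at the middle symbol of the previous one. Place two towers side by side, and divide each at its central symbol, giving $A_1A_2B_1B_2$. One transposition produces $A_1B_1A_2B_2$.

A component from each tower now forms the pattern of Example 4. Five transpositions remove both, without changing the order of the other breakpoints. Repeating this and undoing the first transposition uses $5m+2$ transpositions. For $m=5$ this is $27$, whereas the formula gives $28$.

## Conclusions

We have shown that SBT can be approximated within $1.3+\varepsilon$. The proof bounds the transposition distance from above and below by the norm and the same hurdle term. Its main ingredient is the sharing of transpositions among many bounded systems.

Three questions remain. Can Lemma 10 be made deterministic? Can the sharing be organised with constants small enough for practical use? What is the smallest constant that can replace $1.3$ in Theorem 12?
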